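\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\pa}{\partial}
\newcommand{\BQ}{\mathrm{BQ}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cons}{Cons}

\begin{document}

\title{Stratified surgery and the signatures of self-dual sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin and Piazza used the signature operator to map the Browder--Quinn surgery sequence of a Cheeger space to $K$-theory. We study how much of stratified surgery can be seen by signatures.

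For spaces whose strata are orientable, high-dimensional and have finite fundamental groups, with no condition on the links, we show that the Browder--Quinn groups are rationally dual to the Witt groups of constructible sheaves. Pontrjagin classes and twisted signatures therefore determine a structure up to finite ambiguity. For arbitrary fundamental groups we construct a topologically invariant $L^2$ rho invariant of self-dual sheaves. With it we extend the Chang--Weinberger theorem, up to homeomorphism, to Witt spaces, and in a modified form to all oriented pseudomanifolds.
\end{abstract}

\maketitle

\section{Introduction}

The surgery obstruction of a simply connected manifold is, modulo torsion, a signature. Wall proved that the same is true for a finite fundamental group, provided the signature is twisted by all flat bundles \cite{Wall76,Wall}. This is why odd-dimensional manifolds with finite fundamental group are determined within a homotopy type, up to finite ambiguity, by Pontrjagin classes and rho invariants. For infinite groups, flat bundles are replaced by modules over operator algebras. This leads to the map of Higson and Roe from surgery to analysis \cite{HR}. It also leads to the theorem of Chang and Weinberger \cite{ChW}: a closed oriented manifold of dimension $4\ell-1\geq 7$ with torsion in its fundamental group is homotopy equivalent to infinitely many non-homeomorphic manifolds.

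A smoothly stratified space $X$ has the surgery sequence of Browder and Quinn \cite{BQ},
\begin{equation}\label{eq:BQ}
N_{\BQ}(X\times I,\pa)\xrightarrow{\ \theta\ } L^{\BQ}_1(X)\dashrightarrow S_{\BQ}(X)\xrightarrow{\ \eta\ } N_{\BQ}(X).
\end{equation}
Here $L^{\BQ}_q(X)$ is the obstruction group of $X\times I^q$. When $X$ is a Cheeger space, Albin and Piazza \cite{AP} mapped this sequence to that of Higson and Roe. They deduced that $S_{\BQ}(X)$ is infinite if $\dim X=4\ell-1\geq 7$ and $\pi_1(X^{\reg})$ has torsion and injects into $\pi_1(X)$.

Two questions remain. Do signature invariants detect the surgery sequence? And are the new spaces topologically distinct? The invariants of \cite{AP} are not complete, even when taken on all closed strata (\S\ref{sec:blind}). Our first result says that one obtains complete invariants by using all self-dual sheaves. Write $W_m(X)$ for the Witt group of self-dual complexes of degree $m$ that are constructible for the stratification of $X$.

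\begin{theorem}\label{thm:dual}
Let $X$ be a compact smoothly stratified space whose strata are orientable, of dimension at least five, and have finite fundamental groups. For $q\geq 1$ the group $L^{\BQ}_q(X)$ is finitely generated, and the twisted signature pairing
\[
L^{\BQ}_q(X)\times W_{-q}(X)\longrightarrow \Z
\]
is perfect after tensoring with $\Q$.
\end{theorem}

No Witt or Cheeger condition is imposed, and the links may have any dimension and any fundamental group. A self-dual complex has a homology $L$-class, and we set
\[
\cK(X)=\ker\Big(L_*\colon W_{-1}(X)\otimes\Q\longrightarrow\bigoplus_j H_{4j-1}(X;\Q)\Big).
\]

\begin{theorem}\label{thm:class}
Let $X$ be as in Theorem \ref{thm:dual}. The normal invariant of a structure is determined up to finite ambiguity by its rational Pontrjagin classes. Twisted signatures of normal bordisms define a finite-to-one map from the set of structures with trivial normal invariant onto a lattice in $\cK(X)^*$.
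\end{theorem}

The other fibers of $\eta$ are described by applying the theorem to the domain of a structure in that fiber.

We now allow arbitrary fundamental groups. For a pseudomanifold $X$, let $\Sigma$ be the closure of the set of points at which the lower and upper middle perversity intersection complexes have non-isomorphic stalks. This set is preserved by homeomorphisms \cite{GM}, and its complement is a Witt space. We put $X/\Sigma=X$ when $\Sigma$ is empty.

We call an oriented $n$-dimensional pseudomanifold \emph{weakly Cheeger} if it carries a constructible self-dual complex of degree $n$ whose restriction to $X^{\reg}$ is a sum of $a\geq1$ copies of the constant sheaf, each with the orientation pairing. Cheeger spaces have this property with $a=1$ \cite{Ban,ABLMP}.

\begin{theorem}\label{thm:CW}
Let $X$ be a compact connected oriented smoothly stratified pseudomanifold of dimension $4\ell-1\geq7$, and let $g\in\pi_1(X^{\reg})$ have finite order.
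\begin{enumerate}
\item[(i)] If $g$ is non-trivial in $\pi_1(X/\Sigma)$, there are infinitely many BQ-equivalences $X_k\to X$ with pairwise non-homeomorphic domains. In particular this holds if $X$ is a Witt space and $g$ is non-trivial in $\pi_1(X)$.
\item[(ii)] If $X$ is weakly Cheeger and $g$ is non-trivial in $\pi_1(X)$, there are infinitely many BQ-equivalences $X_k\to X$ such that no two domains are related by a homeomorphism taking strata onto strata.
\end{enumerate}
These equivalences are the identity near the singular set and are normally bordant to the identity.
\end{theorem}

In \S\ref{sec:further} we show that torsion in $\pi_1(X)$ alone is not enough, and that (ii) fails for general pseudomanifolds even when $\pi_1(X^{\reg})=\pi_1(X)$. We have no analogue of Theorem \ref{thm:dual} for strata with infinite fundamental groups.

Let us place these results among earlier work. Self-dual sheaves were brought to bear on classification by Cappell, Shaneson and Weinberger \cite{CS,CSW,CaW,Wei}. The closest precedent for Theorems \ref{thm:dual} and \ref{thm:class} is the classification of supernormal spaces with even-codimensional strata in \cite{CaW}. There each closed stratum carries its own self-dual sheaf and the obstruction groups split. In our setting they need not split, and the point is to match their boundary maps with those of the sheaf theory. Witt groups of constructible sheaves were studied by Youssin \cite{You}, Woolf \cite{Woolf} and Sch\"urmann--Woolf \cite{SW}.

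The closest precedent for Theorem \ref{thm:CW} is due to Piazza and Vertman \cite{PV}. Extending the argument of \cite{AP} to Witt spaces of any depth, they distinguish the $X_k$ up to stratified diffeomorphism by the analytic invariant of Cheeger and Gromov \cite{CG}. We define a rho invariant with no reference to a metric or a triangulation, using the acyclic group argument of \cite{ChW}. We do not compare it with the analytic one on singular spaces. The idea of enlarging Woolf's category by continuous images of polyhedra is, to our knowledge, due to the recent work \cite{OAI} on the Hilbert--Smith conjecture; compare also \cite{RW}. We prove what we need about this category.

Section \ref{sec:witt} sets up Witt groups of sheaves and their signatures. Section \ref{sec:dual} proves Theorems \ref{thm:dual} and \ref{thm:class}. The rho invariant is constructed in Section \ref{sec:rho} and applied in Section \ref{sec:CW}. Section \ref{sec:further} contains examples.

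\subsection*{Notation}
All spaces carrying sheaves are locally compact subsets of Euclidean spaces. A \emph{complex} is a bounded complex of sheaves of real vector spaces, and all functors are derived. We write $\R_A$ for the constant sheaf on a locally closed set $A$, extended by zero. The dualizing complex of $K$ is $\omega_K$, and
\[
D_mF=\mathcal{H}om(F,\omega_K)[-m].
\]
Smoothly stratified means Thom--Mather stratified, and strata are connected. The terms \emph{transverse}, \emph{BQ-normal} and \emph{BQ-equivalence} are used as in \cite[\S2]{AP}.

\section{Witt groups of sheaves}\label{sec:witt}

\subsection{Forms and boundaries}
Let $\mathcal C$ be a triangulated category of complexes on which Verdier duality is an involution, or a quotient of such a category. A \emph{form of degree $m$} is a symmetric morphism $u\colon F\to D_mF$. It is \emph{self-dual} if $u$ is invertible. The cone of $u$ is self-dual of degree $m-1$, and is denoted $\pa(F,u)$. For example, if $P$ is a compact oriented $m$-manifold, then $\R_{\operatorname{int}P}$ carries a form of degree $m$ with boundary $\R_{\pa P}$.

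The Witt group $W_m(\mathcal C)$ consists of self-dual objects of degree $m$ modulo boundaries. It depends only on $m$ modulo $4$. We write $-E$ for $E$ with the opposite form. We use the following standard facts \cite{Bal,Ran,CDH}. Where cones must be chosen coherently we work in the usual enhancement of $\mathcal C$. This does not change the Witt groups, since $2$ is invertible.

\begin{enumerate}
\item[(W1)] A self-dual object is zero in $W_m(\mathcal C)$ if and only if it is a boundary.
\item[(W2)] A thick subcategory $\mathcal A$ preserved by duality gives a long exact sequence
\[
W_m(\mathcal A)\to W_m(\mathcal C)\to W_m(\mathcal C/\mathcal A)\xrightarrow{\pa} W_{m-1}(\mathcal A).
\]
The last map takes the boundary of a form that lifts the given class.
\item[(W3)] Suppose that $\mathcal A\subset\mathcal C$ is a full triangulated subcategory preserved by duality, and that every object of $\mathcal C$ is a summand of an object of $\mathcal A$. Then the two categories have the same Witt groups after inverting $2$ \cite[Appendix]{HS}.
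\item[(W4)] Forms $(F,u)$ and $(F',u')$ of degree $m$ with opposite boundaries glue to a self-dual object $G$. There are mutually dual triangles $F\to G\to D_mF'$ and $F'\to G\to D_mF$, and the form on $G$ restricts to $u$ and $u'$.
\item[(W5)] Let $E$ be self-dual, and let $N\to E$ be given together with a null-homotopy of the induced form. Algebraic surgery gives a self-dual object $E'$, the total complex of $N\to E\to D_mN$. Moreover $E\oplus-E'$ is the boundary of a form built from $E$, $N$ and $D_mN$ by a fixed number of shifts and cones.
\end{enumerate}

\subsection{A homology theory}
Let $\cT(K)$ be the thick subcategory of the derived category of $K$ generated by the complexes $f_*\R_P$, where $P$ is a compact polyhedron and $f\colon P\to K$ is continuous. It suffices to use simplices $P$.

The dual of $f_*\R_P$ is $f_*\omega_P$, and $\omega_P$ is a finite extension of shifted constant sheaves on simplices. Hence duality is an involution of $\cT(K)$. Objects of $\cT(K)$ have compact support, so any continuous map induces a duality-preserving push-forward. If $K$ is a compact polyhedron, $\cT(K)$ contains the complexes constructible for any triangulation of the topological space $K$.

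\begin{lemma}\label{lem:germ}
Let $V\subset K$ be open. For $E,F\in\cT(K)$,
\[
\Hom_{\cT(K)/\cT(V)}(E,F)=\varinjlim_O\Hom(E|_O,F|_O),
\]
where $O$ runs over the open neighborhoods of $K\setminus V$.
\end{lemma}

\begin{proof}
Every object of $\cT(V)$ vanishes on some $O$, so there is a natural map from left to right. Both sides are cohomological in $E$, and we may take $E=f_*\R_P$.

Let $Q$ run over the compact subpolyhedra of $f^{-1}(V)$. The families $\{P\setminus Q\}$ and $\{f^{-1}(O)\}$ are mutually cofinal. With $E_Q=f_*\R_{P\setminus Q}$ we have
\[
\Hom(E_Q,F)=H^0(P\setminus Q;f^!F),\qquad \Hom(E|_O,F|_O)=H^0(f^{-1}(O);f^!F).
\]
The right side of the lemma is therefore $\varinjlim_Q\Hom(E_Q,F)$. This functor of $F$ inverts morphisms with cone in $\cT(V)$. By the calculus of fractions it is unchanged if $\Hom$ is taken in the quotient. There each map $E_Q\to E$ is invertible, since its cone is $f_*\R_Q$.
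\end{proof}

For $V\subset K$ open or closed, put $h_m(K,V)=W_m(\cT(K)/\cT(V))\otimes\Q$.

\begin{proposition}\label{prop:hom}
The groups $h_*$ form a homology theory on finite simplicial pairs. There is a natural isomorphism
\[
L_*\colon h_m(K)\longrightarrow\bigoplus_jH_{m+4j}(K;\Q)
\]
which takes $f_*\R_P$ to $f_*(L(P)\cap[P])$ when $P$ is a closed oriented smooth manifold. These classes span $h_*(K)$.
\end{proposition}

\begin{proof}
Exactness is (W2). If $E$ is self-dual, then $E\boxtimes\R_{(0,1)}\in\cT(K\times I)$ carries a form whose boundary is the difference of the two end copies of $E$. This gives homotopy invariance of the absolute groups. The five lemma, applied to the projection $(K,V)\times I\to(K,V)$, extends it to pairs.

Let $K=U\cup V$ be an open cover. The functor
\[
\cT(U)/\cT(U\cap V)\to\cT(K)/\cT(V)
\]
is fully faithful by Lemma \ref{lem:germ}. Given $f\colon P\to K$, write $P=P'\cup P''$ with subpolyhedra mapping into $U$ and $V$ respectively. Then $f_*\R_P\cong f_*\R_{P'}$ modulo $\cT(V)$. So the image of the functor contains the generators, and (W3) gives excision for open covers. Excision for subcomplexes follows by passing to open regular neighborhoods.

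On a point, $h_m$ is $\Q$ for $m\equiv0\bmod 4$, detected by the signature, and is zero otherwise. The assignment $(P,f)\mapsto f_*\R_P$ is a transformation of homology theories from oriented bordism to $h_*$. It turns product with a closed manifold into multiplication by its signature. It therefore induces
\[
\Omega^{SO}_*(K)\otimes_{\Omega^{SO}_*}\Q[t^{\pm1}]\longrightarrow h_*(K),\qquad \deg t=4.
\]
This is an isomorphism on a point, hence on all finite complexes. The $L$-class identifies its source with $H_*(K;\Q[t^{\pm1}])$.
\end{proof}

Smoothly stratified spaces can be triangulated compatibly with their strata. The map $L_*$ of the introduction is the composite of $W_m(X)\to h_m(X)$ with this isomorphism.

\subsection{Signatures}
For a discrete group $\Gamma$, let $\cU=\cU(\Gamma)$ be the algebra of operators affiliated to its von Neumann algebra. We recall some facts from \cite[Ch.~8]{Luck} and \cite[\S5]{COT}. The ring $\cU$ is von Neumann regular. Finitely generated projective $\cU$-modules thus form an abelian category, and they have an additive real dimension. A Hermitian form on such a module splits into positive, negative and null parts. Its signature is the difference of the dimensions of the first two. Induction along an inclusion of groups is exact and preserves dimensions and signatures.

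If $J$ is a finitely generated submodule of a non-singular form $H$, then
\begin{equation}\label{eq:perp}
\operatorname{sign}H=\operatorname{sign}J+\operatorname{sign}J^\perp .
\end{equation}
Indeed, after splitting off non-singular parts of $J$ and $J^\perp$, what remains has $J\cap J^\perp$ as a Lagrangian.

Let $K$ be compact, with a principal $\Gamma$-bundle, and let $\cL$ be the associated flat Hermitian $\cU$-module of rank one. For $F\in\cT(K)$, the global sections of $F\otimes\cL$ form a perfect complex of $\cU$-modules, and Verdier duality becomes Hermitian duality. By the projection formula, both assertions need only be checked on a simplex, where $\cL$ is trivial.

A form $(F,u)$ of degree $4k$ thus gives a Hermitian form on $H^{2k}(K;F\otimes\cL)$. We denote its signature by $\sigma_\Gamma(F,u)$, and write $\sigma$ when $\Gamma$ is trivial. It is unchanged by push-forward and by induction along an inclusion of groups.

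\begin{lemma}\label{lem:add}
The signature $\sigma_\Gamma$ vanishes on boundaries and is additive under the gluing in \textup{(W4)}.
\end{lemma}

\begin{proof}
If $E=\pa(F,u)$, the image of the cohomology of $D_{4k+1}F$ in that of $E$ is its own orthogonal complement. In (W4), the images of the cohomology of $F$ and $F'$ are orthogonal complements of each other. Apply \eqref{eq:perp}.
\end{proof}

\section{Detecting Browder--Quinn surgery by twisted signatures}\label{sec:dual}

Write $\Cons(X)$ for the category of complexes whose cohomology sheaves are locally constant and of finite rank on each stratum. Thus $W_m(X)=W_m(\Cons(X))$. In this section all strata are orientable and have dimension at least five.

\subsection{The Browder--Quinn groups}
A transverse map $v\colon V\to X$ of relative dimension $q$ is locally the product of a smooth map of manifolds and the identity of a cone. On the interior of $V$, for constructible $E$, the complexes $v^!E$ and $v^*E[q]$ therefore differ only by the relative orientation sheaf. We call $v$ oriented if this sheaf is trivialized. In that case $v^*$ takes self-dual complexes of degree $m$ to self-dual complexes of degree $m+q$.

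The group $L^{\BQ}_q(X)$ consists of bordism classes of cycles
\begin{equation}\label{eq:cycle}
x=\big((U,\pa U)\xrightarrow{\ \phi\ }(V,\pa V)\xrightarrow{\ v\ }X\big).
\end{equation}
Here $v$ is an oriented transverse map of relative dimension $q$, the map $\phi$ is BQ-normal, and $\pa\phi$ is a BQ-equivalence. We use two facts from \cite{BQ} and \cite[Ch.~7]{Wei}; see also \cite[\S\S2, 7.1]{AP}.

First, \eqref{eq:BQ} is exact, and transversality gives identifications
\[
N_{\BQ}(X)=[X,G/O],\qquad N_{\BQ}(X\times I,\pa)=[(X\times I)/\pa,\,G/O].
\]

Second, let $Y$ be an open stratum of dimension $d$, and let $X'=X\setminus Y$. There are a compact manifold $M$ and a map $c\colon M\to X$ which takes $\operatorname{int}M$ homeomorphically onto $Y$ and restricts to the tubular retraction $r\colon\pa M\to X'$. For $q\geq1$ there is an exact sequence
\begin{equation}\label{eq:Lseq}
L^{\BQ}_{q+1}(X')\xrightarrow{\pa}L_{d+q}(\Z\pi_1Y)\to L^{\BQ}_q(X)\to L^{\BQ}_q(X')\xrightarrow{\pa}L_{d+q-1}(\Z\pi_1Y).
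\end{equation}
The middle maps are inclusion and restriction of cycles. The map $\pa$ pulls a cycle over $X'$ back along $r$ to a surgery problem of manifolds over $\pa M$.

\subsection{The pairing}
Let $x$ be as in \eqref{eq:cycle}, and let $E\in\Cons(X)$ be self-dual of degree $m$, with $m+q\equiv0\bmod4$. We suppress pull-backs from the notation. Write $\sigma(V;E)$ for the signature of the form on the middle cohomology of $(V,\pa V)$ with coefficients in $E$. Set
\[
\langle x,E\rangle=\sigma(U;E)-\sigma(V;E).
\]

\begin{lemma}
This defines a bilinear map $L^{\BQ}_q(X)\times W_{-q}(X)\to\Z$.
\end{lemma}

\begin{proof}
On interiors, the composite $\omega_V\to\phi_*\phi^*\omega_V=\phi_*\omega_U\to\omega_V$ is multiplication by a locally constant function. On the open strata this function is the degree of $\phi$, which is one. Hence $\phi^*$ preserves the duality pairings, and for every $F\in\Cons(X)$ there is a natural splitting
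\[
H^i(U,\pa U;F)=H^i(V,\pa V;F)\oplus K^i(F).
\]
There is a similar splitting for absolute cohomology.

A BQ-equivalence has an inverse up to stratum-preserving homotopy, so it induces isomorphisms on cohomology with constructible coefficients. Applying this to $\pa\phi$, we see that the summand $K^i(F)$ is the same in the relative and absolute cases. Thus $K^*$ is a cohomological functor which takes Verdier duality to linear duality. The splitting is orthogonal, so $\langle x,E\rangle$ is the signature of the non-singular form on the middle group of $K^*(E)$. If $E$ is a boundary, this form has a Lagrangian, as in Lemma \ref{lem:add}.

Suppose now that $x$ is null-bordant. Then $U\cup U'$ and $V\cup V'$ bound over $X$, where $U'\to V'$ is a BQ-equivalence. By Lemma \ref{lem:add},
\[
\sigma(U;E)=-\sigma(U';E)=-\sigma(V';E)=\sigma(V;E).\qedhere
\]
\end{proof}

Let $i\colon X'\to X$ and $j\colon Y\to X$ be the inclusions. The functor $j^*$ has the fully faithful left adjoint $j_!$, so it identifies $\Cons(X)/\Cons(X')$ with $\Cons(Y)$. By (W2) there is an exact sequence
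\begin{equation}\label{eq:Wseq}
W_{-q+1}(Y)\xrightarrow{\pa}W_{-q}(X')\xrightarrow{i_*}W_{-q}(X)\xrightarrow{j^*}W_{-q}(Y)\xrightarrow{\pa}W_{-q-1}(X').
\end{equation}

\begin{proposition}\label{prop:adj}
The maps in \eqref{eq:Lseq} and \eqref{eq:Wseq} are adjoint up to sign.
\end{proposition}

\begin{proof}
The pairing of $E$ with a cycle lying over $Y$ depends only on $j^*E$. If $E$ is supported on $X'$, its pull-backs are supported on the restriction of the cycle to $X'$. This deals with the middle maps.

Let $E\in\Cons(Y)$ be self-dual, and extend it to a locally constant complex $\bar E$ on $M$. The form $j_!E\to j_*E$ is the push-forward under $c$ of the Poincar\'e--Lefschetz form of $\bar E$. Hence
\[
\pa[E]=\pm[r_*(\bar E|_{\pa M})].
\]
Let $V\to X'$ be an oriented transverse map, and form the manifold $\widetilde V=V\times_{X'}\pa M$. Since $r$ is proper, base change identifies the pull-back of $r_*(\bar E|_{\pa M})$ to $V$ with the push-forward of $\bar E$ from $\widetilde V$. This identification respects the forms, because base change commutes with the trace maps of dualizing complexes. So
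\[
\sigma\big(V;r_*(\bar E|_{\pa M})\big)=\pm\sigma(\widetilde V;\bar E),
\]
with a sign depending only on the dimensions. Applying this to the domain and the target of a cycle $x$ over $X'$ gives $\langle x,\pa E\rangle=\pm\langle\pa x,E\rangle$.
\end{proof}

\subsection{Proof of the duality theorem}
We use Wall's theorem for a finite group $\pi$ \cite{Wall76}, \cite[\S13A]{Wall}. The groups $L_p(\Z\pi)$, with either of the usual decorations, are finitely generated, and they are finite for $p$ odd. For $p=2s$, extension of scalars to $\R\pi$ is a rational isomorphism onto the Witt group $R^{s}(\pi)$ of real representations with an invariant non-singular $(-1)^s$-symmetric form.

\begin{lemma}\label{lem:one}
If $Y$ is a $d$-dimensional stratum with finite fundamental group $\pi$, the pairing between $L_{d+q}(\Z\pi)$ and $W_{-q}(Y)$ is rationally perfect.
\end{lemma}

\begin{proof}
Let $E\in\Cons(Y)$ be self-dual of degree $m\equiv-q\bmod 4$. Duality exchanges its cohomology sheaves in degrees $p$ and $m-d-p$. Perform surgery on the truncation of $E$ below degree $(m-d)/2$.

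If $m-d$ is odd, the result is zero, and both groups vanish rationally. If $m-d=2s$, the result is the local system $\mathcal H^s(E)$ with its $(-1)^s$-symmetric form. Since $\mathcal H^s$ takes boundaries to metabolic forms, it gives an isomorphism $W_m(Y)\cong R^s(\pi)$; compare \cite{You}.

Represent $x\in L_{d+q}(\Z\pi)$ by a highly connected normal map with kernel form $(P,\lambda)$. For a representation $(B,b)$, the twisted kernel is $P\otimes_{\Z\pi}B$ with the product form. By Wall's theorem, it remains to show that the pairing
\[
(A,B)\longmapsto\operatorname{sign}\,(A\otimes B)^\pi
\]
is non-degenerate on $R^s(\pi)\otimes\Q$.

For $s$ even, a basis is given by the real irreducible representations with invariant inner products. For $s$ odd, a basis is given by those of complex type, with the forms $\langle J\cdot,\cdot\rangle$, where $J$ is an invariant complex structure. In both cases Schur's lemma shows that the pairing is diagonal. The diagonal entries are non-zero, because the form on $(A\otimes A)^\pi$ is definite. For $s$ odd this uses that $J\otimes J$ acts trivially on $(A\otimes A)^\pi\cong\operatorname{End}_\pi(A)=\mathbb C$.
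\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We use induction on the number of strata. Finite generation follows from \eqref{eq:Lseq}. By Proposition \ref{prop:adj}, the pairing maps \eqref{eq:Lseq}, tensored with $\Q$, to the rational dual of \eqref{eq:Wseq}, with squares commuting up to sign. The map is an isomorphism at the two terms for $X'$ by induction, and at the two terms for $Y$ by Lemma \ref{lem:one}. The five lemma completes the proof.
\end{proof}

The index map of \cite{AP} extends the signature of the regular part to the whole obstruction group. The next result shows that a hypothesis of Cheeger type is necessary for any such extension.

\begin{corollary}
Let $X$ be an oriented $n$-dimensional pseudomanifold as in Theorem \ref{thm:dual}, with connected regular part $Y$. Let $q\geq1$ and $n+q\equiv0\bmod4$. The signature $L_{n+q}(\Z\pi_1Y)\to\Z$ extends to a homomorphism $L_q^{\BQ}(X)\to\Q$ if and only if $X$ is weakly Cheeger.
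\end{corollary}

\begin{proof}
By Theorem \ref{thm:dual} and Lemma \ref{lem:one}, an extension exists exactly when a positive multiple $a[\R_Y]$ lies in the image of $j^*$. This holds if $X$ is weakly Cheeger. Conversely, if it holds, then by \eqref{eq:Wseq} and (W1) the boundary of the form on $j_!\R_Y^a$ also bounds a form supported on $X'$. Gluing the two forms gives the required complex.
\end{proof}

\subsection{The structure set}

\begin{proposition}\label{prop:ann}
The annihilator in $W_{-1}(X)\otimes\Q$ of the image of $\theta$ is $\cK(X)$.
\end{proposition}

\begin{proof}
Let $\xi\in[(X\times I)/\pa,\,G/O]$. After identifying the ends of $I$, it is given by a vector bundle $\zeta$ over $X\times S^1$, together with a map $t\colon S\to S^a$ from its sphere bundle which has degree one on the fibers. The corresponding normal map is $U\to X\times S^1$, where $U$ is the transverse preimage of a point $z\in S^a$. Since $\sigma(X\times S^1;E)=0$, we have $\langle\theta\xi,E\rangle=\sigma(U;E)$.

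The projection $p\colon S\to X$ is a bundle of closed oriented $(a+1)$-manifolds. Pull-back along $p$ takes $\cT(X)$ to $\cT(S)$ and raises the degree of forms by $a+1$. Consider the composite
\[
\Phi\colon h_{-1}(X)\xrightarrow{p^*}h_a(S)\xrightarrow{t_*}h_a(S^a)\longrightarrow h_a(S^a,S^a\setminus z)=\Q .
\]
If $E\in\Cons(X)$, then near $z$ the complex $t_*p^*E$ is constant, with value the self-dual complex of sections of $E$ over $U$. By Lemma \ref{lem:germ}, an isometry near $z$ gives an isometry in $\cT(S^a)/\cT(S^a\setminus z)$. Therefore $\Phi[E]=\sigma(U;E)$.

Let $f\colon P\to X$ be a closed oriented manifold of dimension $3$ modulo $4$. In the same way, $\Phi[f_*\R_P]$ is the signature of a transverse preimage of $z$ in $f^*S$. This preimage maps with degree one to $P\times S^1$, and its stable tangent bundle is pulled back from $TP\oplus f^*\zeta$. Hirzebruch's formula evaluates its signature. Since the classes $f_*\R_P$ span $h_{-1}(X)$, we obtain
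\[
\langle\theta\xi,E\rangle=\big\langle L(\zeta)-1,\ L_*(E)\times[S^1]\big\rangle .
\]
The map $G/O\to BSO$ is a rational equivalence, cup products vanish in $(X\times I)/\pa$, and the coefficient of $p_j$ in $L_j$ is non-zero. So the classes $L(\zeta)-1$ span
\[
\bigoplus_jH^{4j}(X\times I,\pa;\Q)=\bigoplus_jH^{4j-1}(X;\Q).
\]
Hence $E$ annihilates the image of $\theta$ exactly when $L_*(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The first assertion holds because $[X,G/O]$ is finitely generated and is detected rationally by Pontrjagin classes. By exactness of \eqref{eq:BQ}, the structures with trivial normal invariant are in bijection with $L_1^{\BQ}(X)/\operatorname{im}\theta$. The bijection takes a structure to the obstruction of a normal bordism from the identity. This quotient is finitely generated, and by Theorem \ref{thm:dual} and Proposition \ref{prop:ann} it is rationally dual to $\cK(X)$.
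\end{proof}

\section{Rho invariants of self-dual sheaves}\label{sec:rho}

In this section $K$ is compact and carries a principal $\Gamma$-bundle, where $\Gamma$ is any discrete group. For a form of degree divisible by four we write
\[
\delta(F,u)=\sigma_\Gamma(F,u)-\sigma(F,u).
\]

\subsection{The $L^2$-signature theorem}
Embed $\Gamma$ in an acyclic group $A$ \cite{BDH}. The induced $A$-bundle is classified by a map $f\colon K\to K'$ into a finite subcomplex of a simplicial model of $BA$. By Proposition \ref{prop:hom},
\begin{equation}\label{eq:acyc}
\varinjlim_{K'\subset BA}h_*(K')=h_*(\mathrm{pt}).
\end{equation}

\begin{theorem}\label{thm:L2}
If $E\in\cT(K)$ is self-dual of degree $4k$, then $\sigma_\Gamma(E)=\sigma(E)$.
\end{theorem}

\begin{proof}
We have $\delta(E)=\delta(f_*E)$, where the right side is computed with the group $A$. By Lemma \ref{lem:add}, $\delta$ is a linear functional on $h_{4k}(K')$. By \eqref{eq:acyc}, after enlarging $K'$ the class of $f_*E$ comes from a point. On a point the two signatures agree.
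\end{proof}

\subsection{The rho invariant}

\begin{theorem}\label{thm:rho}
Every self-dual $E\in\cT(K)$ of degree $4k-1$ has an invariant $\rho(E)\in\R$ with the following properties.
\begin{enumerate}
\item[(a)] It is additive under orthogonal sums, and $\rho(-E)=-\rho(E)$.
\item[(b)] $\rho(\pa(F,u))=\delta(F,u)$.
\item[(c)] It is preserved by homeomorphisms that respect the bundles up to an isomorphism of the groups.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:acyc} and (W1) we can make the following choices:
\begin{itemize}
\item a group $A_1\supset\Gamma$;
\item a map $f_1\colon K\to K_1$ to a compact space with an $A_1$-bundle, which pulls back to the bundle induced from $\Gamma$;
\item a form $(F_1,u_1)$ on $K_1$ whose boundary is the sum of $a\geq1$ copies of $f_{1*}E$.
\end{itemize}
Put $\rho(E)=\delta(F_1,u_1)/a$.

Consider a second choice, indexed by $2$. After passing to multiples we may assume that $a$ is the same. The double mapping cylinder
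\[
K_1\cup(K\times I)\cup K_2
\]
carries a bundle with group $A_1*_\Gamma A_2$, and both $A_i$ inject into this group. Glue $(F_1,u_1)\oplus(F_2,-u_2)$ to $a$ copies of the push-forward of $E\boxtimes\R_{(0,1)}$. The latter induces the zero form on cohomology, since restriction from $(K\times I,K\times\pa I)$ to $K\times I$ is zero for coefficients pulled back from $K$. Lemma \ref{lem:add} and Theorem \ref{thm:L2} now give $\delta(F_1,u_1)=\delta(F_2,u_2)$.

So $\rho$ is well defined. Properties (a)--(c) follow directly from the definition.
\end{proof}

For a closed connected oriented Witt space, take $E$ to be the intersection complex and use the universal cover. The intersection complex and its duality are topological invariants \cite{GM}. Hence $\rho$ is invariant under all orientation-preserving homeomorphisms. For a smooth manifold it is the invariant of \cite{ChW}.

\subsection{A uniform bound}
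On a space that is not Witt, a homeomorphism need not preserve a chosen self-dual complex. The following estimate lets us do without this.

\begin{proposition}\label{prop:bound}
Fix a finite simplicial complex $K$ with a $\Gamma$-bundle, and an integer $b$. Then $\rho$ is bounded on the set of self-dual complexes of degree $4k-1$ that are constructible for the triangulation and whose stalks have total cohomology of dimension at most $b$.
\end{proposition}

\begin{proof}
Let $|F|$ be the sum, over all open simplices, of the total dimension of the stalk cohomology of $F$. Filtering $K$ by skeleta shows that $|\delta(F,u)|\leq2|F|$. The size $|F|$ is subadditive in triangles, and duality increases it by at most a factor depending on $K$.

We prove by induction on a subcomplex $K_0$ that $\rho$ is bounded on every sequence of self-dual complexes $E_i$ of bounded size supported on $K_0$. This is trivial if $K_0$ is empty. Otherwise, suppose that $|\rho(E_i)|\to\infty$. Let $j\colon\tau\to K_0$ be the interior of a maximal simplex.

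The restriction $E_i|_\tau$ is a constant self-dual complex. Its Witt class is a signature, or zero, according to its degree. So it takes finitely many values, and we may assume it is independent of $i$. Then $G_i=E_i\oplus-E_1$ has a Lagrangian $N_i$ over $\tau$, of bounded dimension.

Forms on $j_!N_i$ and their null-homotopies are determined by their restrictions to $\tau$. We can therefore apply (W5) to $j_!N_i\to G_i$. The resulting complex $E_i'$ has bounded size and is supported on $K_0\setminus\tau$. Moreover $G_i\oplus-E'_i$ bounds a form of bounded size. By Theorem \ref{thm:rho},
\[
\rho(E_i')=\rho(E_i)-\rho(E_1)+O(1).
\]
This contradicts the inductive hypothesis.
\end{proof}

\section{Torsion elements and homeomorphism types}\label{sec:CW}

We prove both parts of Theorem \ref{thm:CW} together. Put $n=4\ell-1$.

\subsection{The space and the sheaf}
In case (ii), let $Z=X$, and let $E$ be a complex as in the definition of a weakly Cheeger space.

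In case (i), let $Z=X/\Sigma$ and $a=1$. If $\Sigma$ is empty, let $E=\IC$. Otherwise $Z$ is obtained by removing a regular neighborhood of $\Sigma$ and coning off its frontier. It is a polyhedron, stratified by the cone point $*$ and the strata of the Witt space $X\setminus\Sigma$. Let $j$ be the inclusion of this Witt space. The boundary of the form $j_!\IC\to j_*\IC$ is supported at $*$ and has degree $n-1\equiv2\bmod4$. It therefore bounds a form supported at $*$. Gluing gives a constructible self-dual complex $E$ on $Z$ that extends $\IC$.

In both cases, put $\Gamma=\pi_1(Z)$. The element $g$ has non-trivial image in $\Gamma$, and $E$ is $\R^a$ on $X^{\reg}$.

\subsection{Wall realization}
Let $C=\langle g\rangle$, and let $\bar C\neq1$ be its image in $\Gamma$. By Wall's theorem there is $x\in L^s_{4\ell}(\Z C)$ whose class in $R^0(C)$ is a positive multiple $e$ of the trivial representation with its positive form. The ordinary signature of $x$ is $e$. Its $L^2$-signature over $\Gamma$ is $e$ times the trace of the averaging idempotent of $\bar C$. The difference of the two is
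\[
\alpha=e\big(|\bar C|^{-1}-1\big)\neq0 .
\]

Let $M$ be the compact manifold obtained by removing an open neighborhood of the singular set from the component of $X^{\reg}$ that carries $g$. Write $Z=M\cup N$, where $N$ is the closure of the complement of $M$.

We apply Wall's realization theorem \cite[Theorem 5.8]{Wall} to the image of $kx$ in $L^s_{4\ell}(\Z\pi_1M)$. It gives a normal bordism $V_k$, relative to $\pa M$, from the identity to a simple homotopy equivalence $M_k\to M$. The manifold $V_k$ is obtained from $M\times I$ by attaching $r_k$ handles of index $2\ell$. Its surgery kernel is free of rank $r_k$ and represents $kx$.

Replacing $M$ by $M_k$ in $X$ gives a BQ-equivalence $X_k\to X$ with the properties stated at the end of the theorem. Put
\[
Z_k=M_k\cup N,\qquad T_k=V_k\cup(N\times I).
\]
Since $2\ell\geq4$, the inclusions of $Z$ and $Z_k$ into $T_k$ are isomorphisms on fundamental groups. We use universal covers throughout. Let $E_k$ be the self-dual complex on $Z_k$ which is $E$ near $N$ and $\R^a$ on $M_k$.

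\begin{lemma}\label{lem:grow}
As $k\to\infty$, we have $|\rho(E_k)|=ak|\alpha|+O(1)$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be the complex on $T_k$ which is pulled back from $E$ on $N\times I$ and is $\R^a$ on $V_k$. Let $F$ be its restriction to $T_k\setminus(Z\cup Z_k)$, extended by zero. This is an extension of $E|_N\boxtimes\R_{(0,1)}$ by $\R^a_{\operatorname{int}V_k}$, so it belongs to $\cT(T_k)$. It carries a form $u$ of degree $4\ell$ with boundary $E_k\oplus-E$.

The definition of $\rho$ shows that it is unchanged by push-forward to $T_k$. Hence Theorem \ref{thm:rho} gives
\[
\rho(E_k)-\rho(E)=\delta(F,u).
\]

The immersed spheres representing the surgery kernel lie in $\operatorname{int}V_k$. They map $a$ copies of the kernel form, tensored with $\cU$, isometrically to $H=H^{2\ell}(T_k;F\otimes\cL)$. This form is non-singular, so it is an orthogonal summand of $H$, of dimension $ar_k$.

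By duality, $H$ has the same dimension as $H^{2\ell}(T_k;\widetilde E\otimes\cL)$. The handle decomposition gives an exact sequence
\[
\cU^{ar_k}\longrightarrow H^{2\ell}(T_k;\widetilde E\otimes\cL)\longrightarrow H^{2\ell}(Z;E\otimes\cL).
\]
So the orthogonal complement of the summand has dimension bounded independently of $k$. The same argument applies with trivial coefficients. Hence $\delta(F,u)=ak\alpha+O(1)$.
\end{proof}

\subsection{Conclusion}
The stalks of all the $E_k$ have total dimension at most some fixed $b$. Fix an index $m$, and a triangulation of $Z_m$ compatible with its strata. Suppose that there is a homeomorphism $X_k\to X_m$, taking strata onto strata in case (ii).

In case (i) this homeomorphism preserves $\Sigma$, so it induces a homeomorphism $h\colon Z_k\to Z_m$ preserving the cone point. By topological invariance of the intersection complex, $h_*E_k$ is isomorphic to $\IC$ away from that point. In case (ii) let $h$ be the given homeomorphism.

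In both cases $h_*E_k$ is self-dual and constructible for the fixed triangulation of $Z_m$, and its stalks have total dimension at most $b$. Theorem \ref{thm:rho}(c) and Proposition \ref{prop:bound} give
\[
|\rho(E_k)|=|\rho(h_*E_k)|\leq B_m,
\]
with $B_m$ independent of $k$ and $h$. By Lemma \ref{lem:grow}, this holds for only finitely many $k$. Each equivalence class thus contains finitely many of the $X_k$, and a subsequence has the required properties. This proves Theorem \ref{thm:CW}. \qed

\section{Further considerations}\label{sec:further}

\subsection{Structures not seen by the closed strata}\label{sec:blind}
Let $X=S^5*\R P^5$ be the join, with strata $S^5$ and $\R P^5\times\R^6$. It is a simply connected Witt space with the rational homology of $S^{11}$.

By \eqref{eq:Wseq} and the proof of Lemma \ref{lem:one}, $W_{-1}(X)\otimes\Q$ has dimension two, one for each character of $\Z/2$. The map $L_*$ has rank one, so $\dim\cK(X)=1$. By Theorem \ref{thm:class}, the orbit of the identity in $S_{\BQ}(X)$ is infinite.

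On the other hand, both closed strata are simply connected. For the trivial group, the map from $K_*(\mathbb C)$ to the analytic structure group is zero. The diagram of \cite{AP} then shows that the rho classes of both closed strata are constant on this orbit.

\subsection{The torsion must come from a stratum}
Let $n=4\ell-1\geq7$, and stratify $X=\R P^n$ by $\R P^{n-2}$ and its complement. This is a Witt space with $\pi_1(X)=\Z/2$ and $\pi_1(X^{\reg})=\Z$. The lower stratum has torsion in its fundamental group, but in a dimension where this contributes only a finite group, $L_{n-1}(\Z[\Z/2])$.

By \eqref{eq:Lseq}, the image of $L_{n+1}(\Z[\Z])=\Z$ has finite index in $L_1^{\BQ}(X)$. Its generator acts on structures by connected sum with a homotopy sphere, so all orbits are finite. The set $[X,G/O]$ is finite as well. Hence $S_{\BQ}(X)$ is finite. In Theorem \ref{thm:CW} it is therefore not enough to assume that $\pi_1(X)$ has torsion.

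\subsection{The Chang--Weinberger theorem fails for general pseudomanifolds}
Let $\ell\geq3$, and let $Y$ be the quotient of $S^2\times S^{4\ell-8}$ by the product of the antipodal maps. It is an oriented rational homology sphere. Put
\[
X=Y\times S(\mathbb CP^2),
\]
where $S$ denotes suspension. Then $\dim X=4\ell-1$ and $\pi_1(X^{\reg})=\pi_1(X)=\Z/2$.

The rational cohomology of $X$ lies in degrees $0$, $3$, $5$, $4\ell-6$, $4\ell-3$ and $4\ell-1$. So $[X,G/O]$ is finite. The sequence \eqref{eq:Lseq} reads
\[
L_{4\ell-4}(\Z[\Z/2])^2\longrightarrow L_{4\ell}(\Z[\Z/2])\longrightarrow L_1^{\BQ}(X)\longrightarrow L_{4\ell-5}(\Z[\Z/2])^2 .
\]
On each summand the first map is product with $\pm\mathbb CP^2$, which is an isomorphism by periodicity. The last group is finite. Hence $L^{\BQ}_1(X)$ and $S_{\BQ}(X)$ are finite. The hypothesis on the singularities in Theorem \ref{thm:CW}(ii), and in the corresponding result of \cite{AP}, thus cannot be removed.

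\end{document}
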